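# The Kazhdan–Lusztig basis of a spherical Hecke algebra for arbitrary parameters

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider an extended affine Weyl group $W=W_f\ltimes X^\vee$ and its Hecke algebra $\mathcal H$, with parameters given by a weight function $L$. Each dominant coweight $\lambda$ labels a double coset of the finite Weyl group $W_f$, and this coset has a longest element $n_\lambda$. For positive $L$, the Kazhdan–Lusztig elements $\underline H_{n_\lambda}$ (see [KL], [Lu2]) form a basis of the spherical Hecke algebra. The Satake isomorphism turns them into $W_f$-invariant Laurent polynomials.

For equal parameters, Lusztig [Lu1] identified these polynomials with the Weyl characters of the dual group. Knop [Kn] did so for unequal positive parameters, with one restriction. In type $C_n$ there are three weights: $a$ at the end node belonging to $W_f$, $a_0$ at the affine node, and $b$ at the nodes in between. Knop needs $a_0\le a$. Xie's description of the lowest two-sided cell [Xie] works in the same range, and Lusztig [Lu3] has given another approach to the structure constants.

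The range $a_0>a$ is Macdonald's exceptional case [Mac]. It occurs, for instance, for the special but not hyperspecial maximal compact subgroup of an unramified odd unitary group. Rank one is treated in [Lu2] and the cells in rank two in [GP]. Parkinson [Pa] has computed the asymptotic algebra of a cell related to the case $a=0$, $a_0=b$. To our knowledge, no formula for $\underline H_{n_\lambda}$ was known in general rank.

In this paper we compute $\underline H_{n_\lambda}$ for **every root datum and every weight function**, with values of any sign in any totally ordered abelian group. The problem reduces to Knop's theorem and to type $C_n$. In type $C_n$ the answer is the Weyl symmetrization of $x^\lambda K$, where $K$ is an explicit Laurent polynomial that depends on $\lambda$ only through its number of nonzero parts (Theorems 6.1 and 6.2). A Kato–Lusztig formula for the Kazhdan–Lusztig polynomials follows. For $0<a_0-a<2b$ we obtain irreducible characters of the Lie superalgebra $\mathfrak{osp}(2|2n)$. For larger $a_0$ the formula involves repeated division with remainder, and we show that the answer really depends on this rounding.

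Knop's proof rests on a congruence between Hall–Littlewood polynomials and Weyl characters, which fails for $a_0>a$. We replace it by a family of congruences, one for each of a chain of specializations, and solve them by Lagrange interpolation. The specializations are suggested by the residual components of the Plancherel measure ([Mac], [Op]). The idea of testing Kazhdan–Lusztig elements on such components is taken from Guilhot and Parkinson [GP]. Our proofs are algebraic and use neither the Plancherel theorem nor the theory of cells.

## 2. The extended affine Hecke algebra

We follow the conventions of [Kn]. Fix a root datum $(\Delta_f\subset X,\Delta_f^\vee\subset X^\vee)$ with positive roots $\Delta_f^+$. The affine roots are $\Delta=\Delta_f+\mathbb Z\delta$, viewed as functions on $X^\vee$ with $\delta=1$. The set $\Sigma$ of simple affine roots consists of the simple roots of $\Delta_f$ and the roots $\delta-\vartheta$, where $\vartheta$ is the highest root of a component. Write $\ell$ for the length on $W$, $t_\tau$ for the translation by $\tau$, and $w_0$ for the longest element of $W_f$. For $\lambda$ dominant and $w\in W_f$ one has $\ell(wt_\lambda)=\ell(w)+\ell(t_\lambda)$, and $n_\lambda=w_0t_\lambda$.

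Let $\Gamma$ be a totally ordered abelian group. Put
$$\mathcal L=\bigoplus_{e\in\Gamma}\mathbb Zv^e,\qquad \mathcal L_{++}=\bigoplus_{e>0}\mathbb Zv^e,\qquad \overline{v^e}=v^{-e}.$$
A *weight function* $L:W\to\Gamma$ vanishes on the elements of length zero and is additive whenever $\ell$ is. For $\alpha\in\Delta$ let $L_\alpha$ be the weight of a simple reflection conjugate to $s_\alpha$. Then $L(w)$ is the sum of the $L_\alpha$ over the positive affine roots which $w$ makes negative.

The algebra $\mathcal H$ has an $\mathcal L$-basis $H_w$, $w\in W$. Its relations are $H_wH_{w'}=H_{ww'}$ if the lengths add, and $(H_s-v^{-L(s)})(H_s+v^{L(s)})=0$ for simple $s$. The duality $d$ is the ring involution with $d(v^eH_w)=v^{-e}H_{w^{-1}}^{-1}$. Put $\mathcal H_{++}=\sum_w\mathcal L_{++}H_w$. There is a unique selfdual element $\underline H_w\in H_w+\mathcal H_{++}$ [Kn, Theorem 6.1]. In particular, a selfdual element of $\mathcal H_{++}$ is zero.

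Let $\Phi:\mathcal L[X^\vee]\to\mathcal H$ be the algebra homomorphism with $\Phi(e^\lambda)=H_{t_\lambda}$ for dominant $\lambda$. Put
$$\theta=\sum_{w\in W_f}v^{L(w_0)-L(w)}H_w,\qquad \Psi(f)=\Phi(f)\theta,\qquad N_\lambda=\sum_{w\in W_ft_\lambda W_f}v^{L(n_\lambda)-L(w)}H_w .$$
We use the following facts from [Kn, §§3–6].

* $\Psi$ maps $\mathcal L[X^\vee]$ bijectively onto $\mathcal M=\{h\mid hH_w=v^{-L(w)}h\text{ for }w\in W_f\}$.
* $\Psi$ maps $\mathcal L[X^\vee]^{W_f}$ onto $\mathcal H^{\rm sph}=\{h\in\mathcal M\mid H_wh=v^{-L(w)}h\text{ for }w\in W_f\}$. The $N_\lambda$ are a basis of $\mathcal H^{\rm sph}$.
* $d(\theta)=\theta$. For $W_f$-invariant $f$, the element $\Phi(f)$ is central and $d(\Phi(f))=\Phi(\bar f)$. The bar acts on the coefficients only.

We need the following case of [Kn, Theorem 6.2].

**2.1. Theorem** (Knop). *Assume that $L_\alpha$ is positive and depends only on the linear part of $\alpha$. Then $\Psi^{-1}(\underline H_{n_\lambda})$ is the Weyl character of the dual group with highest weight $\lambda$.*

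Negative and zero weights are removed by standard devices (compare [Bo]). Let $|L|$ be the weight function with values $|L(s)|$ on simple reflections. Let $\eta:W\to\{\pm1\}$ be the character which is trivial in length zero and has $\eta(s)=-1$ exactly when $L(s)<0$. Then $H_w\mapsto\eta(w)H_w$ is an isomorphism from the Hecke algebra of $|L|$ to that of $L$. It commutes with $d$, so it sends $\underline H_w$ to $\eta(w)\underline H_w$. From now on $L\ge0$.

Let $\Delta_f'$ be the set of linear parts of the affine roots with $L_\alpha\ne0$. It is $W_f$-stable, so it defines a root datum on $X,X^\vee$ with positive roots $\Delta_f'\cap\Delta_f^+$. We mark the objects attached to this datum by a prime. Only roots in $\Delta'=\Delta_f'+\mathbb Z\delta$ contribute to $L(w)$, so $L$ restricts to a weight function on $W'\subseteq W$.

**2.2. Lemma.** *The $H_w$ with $w\in W'$ span a copy of $\mathcal H'$, and $\underline H_{n_\lambda}=H_{w_0w_0'}\,\underline H'_{n'_\lambda}$.*

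*Proof:* Let $U$ be generated by the elements of length zero and the $s_\alpha$ with $\alpha\in\Sigma\setminus\Delta'$. These generators have weight zero. Hence $H_uH_w=H_{uw}$, $H_wH_u=H_{wu}$ and $d(H_u)=H_u$ for $u\in U$.

Let $A\subseteq A'$ be the fundamental alcoves of $\Delta$ and $\Delta'$. The group $U$ stabilizes $A'$. Let $V$ be the group generated by the reflections of $\Delta'$. It is normal in $W$, it is simply transitive on the alcoves of $\Delta'$, and $W=UV$. So $U$ is the full stabilizer of $A'$. In particular, it contains $w_0w_0'$ and the elements of length zero of $W'$.

Every wall of $A'$ is a wall of some $uA$ with $u\in U$. Thus a simple reflection of $W'$ has the form $s'=usu^{-1}$ with $s$ simple in $W$, and $H_{s'}=H_uH_sH_u^{-1}$. It follows that $H_{s'}$ satisfies the quadratic relation and that $d(H_{s'})=H_{s'}^{-1}$. It also follows that $H_{s'}H_w=H_{s'w}$ unless the wall of $s'$ separates $A'$ from $wA'$. So $\mathcal H'$ embeds in $\mathcal H$ compatibly with the standard bases and with $d$. Finally, $\underline H_{uw}=H_u\underline H_w$ and $n_\lambda=w_0w_0'\,n_\lambda'$. ∎

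**2.3. Lemma.** *Let $\Delta_f'=\Delta_f$. Then the root datum is a product of one to which Theorem 2.1 applies and of data of type $C_n$, $n\ge1$, in which $X^\vee$ is the coroot lattice. In the latter factors the short roots have positive weight, and $L_\vartheta+L_{\delta-\vartheta}>0$.*

*Proof:* Let $\vartheta$ be a highest root with $L_{\delta-\vartheta}\ne L_\vartheta$. No translation takes $\vartheta$ to $\vartheta-\delta$, so $\vartheta(X^\vee)=2\mathbb Z$. This forces the component to be of type $C_n$. The halves of its long positive roots lie in $X$ and are dual to the corresponding coroots. Hence the component splits off as a direct factor.

Every affine root is conjugate to a simple one. So, except for the long roots of these factors, $L_\alpha$ depends only on the linear part of $\alpha$. The positivity statements now follow from $\Delta'_f=\Delta_f$. ∎

For a product of root data, $\underline H_{n_\lambda}$ is the tensor product of the corresponding elements of the factors. It remains to treat type $C_n$.

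## 3. The spherical Hecke algebra of type $C_n$

Let $X^\vee=\mathbb Z^n$, and let $W_f=B_n$ be the group of signed permutations. For $0<i<n$ the reflection $s_i$ exchanges the coordinates $i$ and $i+1$. The reflection $s_n$ changes the sign of the last coordinate, and $s_0$ replaces $\tau_1$ by $1-\tau_1$. The weights are
$$a=L(s_n)\ge0,\qquad a_0=L(s_0)\ge0,\qquad b=L(s_i)>0\quad(0<i<n),\qquad a+a_0>0 .$$
For $n=1$, choose any $b>0$. Dominant coweights are partitions $\lambda$ with at most $n$ parts, and $l(\lambda)$ is the number of nonzero parts.

Put $q=v^{2b}$, $R_k=\mathcal L[x_1^{\pm1},\dots,x_k^{\pm1}]$ and $z_i=x_i+x_i^{-1}$. We identify $\mathcal L[X^\vee]$ with $R_n$. Weyl's symmetrizer for $Sp_{2k}$ is
$$J_k(f)=\sum_{w\in B_k}w\Big(f\prod_{i\le k}\frac1{1-x_i^{-2}}\prod_{i<l\le k}\frac1{(1-x_l/x_i)(1-1/(x_ix_l))}\Big).$$
It is $\mathcal L$-linear and preserves Laurent polynomials with integer coefficients. For a partition $\mu$, the character of $Sp_{2k}$ with highest weight $\mu$ is $J_k(x^\mu)$. We write $\chi_\mu=J_n(x^\mu)$.

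Macdonald's $c$-function is $c(x)=\prod_ic_1(x_i)\prod_{i<l}c_2(x_i,x_l)$, where
$$c_1(\xi)=\frac{(1-v^{a+a_0}/\xi)(1+v^{a-a_0}/\xi)}{1-\xi^{-2}},\qquad c_2(\xi,\zeta)=\frac{(1-q\zeta/\xi)(1-q/(\xi\zeta))}{(1-\zeta/\xi)(1-1/(\xi\zeta))}.$$
Thus $c=\prod_{\alpha\in\Delta_f^+}c_\alpha$, with $c_\alpha=c_1(x^{\alpha^\vee})$ for long $\alpha$ and $c_\alpha=(1-qx^{-\alpha^\vee})/(1-x^{-\alpha^\vee})$ for short $\alpha$. The same formulas define $c_{-\alpha}$.

Through $\Psi$, the algebra $\mathcal H$ acts on $R_n$. The formula for this action in [Kn, §4] can be written as
$$v^{L(s)}H_s=1+c_{-\alpha}\cdot(s-1)\qquad(s=s_\alpha\in\{s_1,\dots,s_n\}).\tag{3.1}$$

Put $P_\lambda=\Psi^{-1}(N_\lambda)$. Let $W_\lambda$ be the stabilizer of $\lambda$ in $W_f$, and put $\pi_\lambda=\sum_{u\in W_\lambda}v^{2L(u)}$. The next formula is Macdonald's. We recall the proof because we shall need a variant of it. The proof uses no inequality between the weights.

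**3.1. Lemma.** $\displaystyle \pi_\lambda P_\lambda=\sum_{w\in W_f}w\big(x^\lambda c(x)\big)$.

*Proof:* The element $\theta H_{t_\lambda}\theta$ is spherical and is supported on one double coset. So it is a multiple of $N_\lambda$. In $\theta H_{t_\lambda}=\sum_wv^{L(w_0)-L(w)}H_{wt_\lambda}$, only the terms $w=w_0u$ with $u\in W_\lambda$ contribute to the coefficient of $H_{n_\lambda}$. For these, $L(w_0)-L(w)=L(u)$ and $H_{wt_\lambda}\theta=v^{L(u)}H_{n_\lambda}\theta$. The coefficient of $H_{n_\lambda}$ in $H_{n_\lambda}\theta$ is $v^{-L(w_0)}$. Hence
$$v^{L(w_0)}\theta H_{t_\lambda}\theta=\pi_\lambda N_\lambda .$$

By (3.1), $v^{L(w_0)}\theta$ acts on $R_n$ as an operator $\Theta=\sum_w g_ww$ with rational coefficients. The relations $H_s\theta=v^{-L(s)}\theta$ give $s\Theta=\Theta$. So $\Theta(f)=\sum_ww(gf)$ for a single rational function $g$. The coefficient of $w_0$ comes from $H_{w_0}$ alone and equals $\prod_{\alpha>0}c_{-\alpha}=w_0(c)$. Thus $g=c$. ∎

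## 4. Specialization

The *order* of a nonzero $f\in R_n$ is the smallest $e$ such that $v^e$ occurs in $f$. It extends to a valuation of the fraction field. We write $f\equiv g$ if $f-g$ is zero or has positive order.

For $k\in\mathbb Z$ put
$$\gamma_k=a_0-a-2(n-k)b,\qquad \gamma_k^+=\max(\gamma_k,0),\qquad y_k=v^{\gamma_k}.$$
Then $y_{k+1}=qy_k$ and $y_n=v^{a_0-a}$.

**Definition:** Let $r$ be the number of $k\in\{1,\dots,n\}$ with $\gamma_k\le0$. The *level* of $\lambda$ is $k(\lambda)=\max(r,l(\lambda))$.

For $1\le k\le n$ we have $\gamma_k>0$ if and only if $k>r$. Knop's range is $r=n$.

Let $\phi_k(\xi)$ be $\xi^{-1}$, $1+\xi^{-1}$ or $1$, according as $\gamma_k$ is positive, zero or negative. In each case $v^{\gamma_k^+}(1+y_k^{-1}\xi^{-1})\equiv\phi_k(\xi)$ for a variable $\xi$. For $\lambda$ of level $k$ put
$$g_\lambda=J_k\Big(x^\lambda\prod_{i\le k}\phi_k(x_i)\Big).$$
By Weyl's formula, $g_\lambda$ is an irreducible character:

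* of $Sp_{2k}$ with highest weight $\lambda-(1^k)$, if $k>r$;
* of $SO_{2k+1}$ with highest weight $\lambda$, if $k=r$ and $\gamma_k=0$;
* of $Sp_{2k}$ with highest weight $\lambda$, if $k=r$ and $\gamma_k<0$.

For $k=0$ it is $1$. In particular, the $g_\lambda$ of a given level are linearly independent.

For $f\in R_n$ and $r\le j\le n$ put
$$f|_j=f(x_1,\dots,x_j,-y_{j+1},\dots,-y_n)\in R_j .$$

**4.1. Proposition.** *For $r\le j\le n$, the polynomial $f=P_\lambda$ satisfies*
$$v^{j\gamma_j^+}f|_j\equiv\begin{cases}g_\lambda&\text{if }j=k(\lambda),\\0&\text{otherwise.}\end{cases}\tag{4.1}$$

*Proof:* We specialize Lemma 3.1 term by term. No denominator vanishes, since $0<\gamma_{j+1}<\dots<\gamma_n$. A term becomes $\xi_1^{\lambda_1}\cdots\xi_n^{\lambda_n}\,c(\xi_1,\dots,\xi_n)$. Here $(\xi_1,\dots,\xi_n)$ arises from $(x_1,\dots,x_j,-y_{j+1},\dots,-y_n)$ by permuting the entries and inverting some of them. Call the entries $x_i^{\pm1}$ *free* and the others *fixed*.

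Suppose that the term is nonzero. Since $c_1(-y_n^{-1})=0$, the entry $-y_n$ is not inverted. Since $c_2(\xi,\zeta)=0$ for $\xi\zeta=q$, the entries $-y_p$ and $-y_{p-1}^{-1}$ cannot both occur. By descending induction, no fixed entry is inverted. Since $c_2(\xi,\zeta)=0$ for $\xi=q\zeta$, the entry $-y_p$ cannot precede $-y_{p-1}$. So the fixed entries are $-y_{j+1},\dots,-y_n$, in this order.

For $p\le n$ we have the telescoping product
$$c_1(\xi)\prod_{m=p+1}^nc_2(\xi,-y_m)=\frac{(1-v^{a+a_0}/\xi)(1+y_p^{-1}/\xi)}{1-\xi^{-2}}\cdot\frac{1+y_{n+1}/\xi}{1+y_{p+1}/\xi}.\tag{4.2}$$
Take $\xi=-y_p$ and multiply over $p>j$. This shows that the factors of $c$ involving only fixed entries have the product
$$\prod_{p=j+1}^n(1+v^{2a}q^{n-p})\,\frac{1-q^{n-p+1}}{1-q}\equiv\kappa ,$$
where $\kappa=2$ if $a=0$ and $j<n$, and $\kappa=1$ otherwise.

Now let $\xi$ be a free entry. If it precedes all fixed entries, then $c_1(\xi)$ and the factors linking $\xi$ to the fixed entries have the product (4.2) with $p=j$. After multiplication by $v^{\gamma_j^+}$, this is congruent to $\phi_j(\xi)/(1-\xi^{-2})$. Each fixed entry $-y_p$ which precedes $\xi$ multiplies this contribution by
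$$\frac{c_2(-y_p,\xi)}{c_2(\xi,-y_p)}=\frac{(1+\xi/y_{p-1})(1+y_p/\xi)}{(1+\xi/y_p)(1+y_{p+1}/\xi)},$$
which has order $\gamma_p-\gamma_{p-1}^+>0$. Finally, two free entries contribute
$$c_2(\xi,\zeta)\equiv(1-\zeta/\xi)^{-1}(1-1/(\xi\zeta))^{-1}.$$

Thus $v^{j\gamma_j^+}c(\xi_1,\dots,\xi_n)$ has order zero if the free entries come first, and positive order otherwise. The monomial $\prod\xi_i^{\lambda_i}$ has order $\ge0$. When the free entries come first, its order is zero exactly if $l(\lambda)\le j$. Therefore $v^{j\gamma_j^+}\pi_\lambda P_\lambda|_j\equiv0$ for $j<k(\lambda)$, while for $j\ge k(\lambda)$
$$v^{j\gamma_j^+}\pi_\lambda P_\lambda|_j\equiv\kappa\,J_j\Big(x^\lambda\prod_{i\le j}\phi_j(x_i)\Big).$$

If $j>k(\lambda)$, then $\gamma_j>0$ and $\lambda_j=0$. The right side is then $\kappa J_j(x^{\lambda-(1^j)})$, which is zero because the last exponent is $-1$.

It remains to divide by $\pi_\lambda$. We have $\pi_\lambda\equiv2$ if $a=0$ and $\lambda_n=0$, and $\pi_\lambda\equiv1$ otherwise. If $a=0$ then $r<n$, so $\lambda_n=0$ is equivalent to $k(\lambda)<n$. Hence $\pi_\lambda\equiv\kappa$ for $j=k(\lambda)$. ∎

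**4.2. Corollary.** *If $f\in R_n^{W_f}$ satisfies (4.1) for all $r\le j\le n$, then $f\in P_\lambda+\sum_\mu\mathcal L_{++}P_\mu$.*

*Proof:* Write $f-P_\lambda=\sum_\mu f_\mu P_\mu$ with $f_\mu\in\mathcal L$. Suppose that the smallest order $e$ of a nonzero $f_\mu$ is $\le0$. Let $m_\mu\in\mathbb Z$ be the coefficient of $v^e$ in $f_\mu$. Apply $v^{j\gamma_j^+-e}(\cdot)|_j$ to both sides. Proposition 4.1 gives $\sum_{k(\mu)=j}m_\mu g_\mu=0$ for every $j$. So all $m_\mu$ vanish, a contradiction. ∎

## 5. Interpolation

We now construct a bar-invariant solution of (4.1). Let $r<j\le n$, and let $e\in\Gamma$ be bounded in absolute value by a multiple of $\gamma_j$. Divide with remainder and put
$$\sigma_j(v^e)=(-x_j)^m\,v^{e'},\qquad\text{where } e=m\gamma_j+e',\quad m\in\mathbb Z,\quad 0\le e'<\gamma_j .$$
Extend $\sigma_j$ linearly over $\mathbb Z[x_1^{\pm1},\dots,x_{j-1}^{\pm1}]$. The substitution $x_j=-y_j$ undoes $\sigma_j$.

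**Definition:** For $r\le k\le j\le n$ define $K_{k,j}\in R_j$ by
$$K_{r,r}=\prod_{i\le r}\phi_r(x_i),\qquad K_{k,k}=\prod_{i\le k}(1+y_k/x_i)(1+y_k^{-1}/x_i)\quad(k>r),$$
$$K_{k,j}=\sigma_j(K_{k,j-1})\,(1+y_j^{-1}/x_j)\prod_{i<j}(1+y_j/x_i)(1+y_j^{-1}/x_i)\quad(j>k).\tag{5.1}$$
For $\lambda$ of level $k$ and $j\ge k$ put $C_{\lambda,j}=J_j(x^\lambda K_{k,j})$, and
$$C_\lambda=C_{\lambda,n}=J_n(x^\lambda K_{k,n}).$$

The exponents of $v$ in $K_{k,k}$ have absolute value at most $k\gamma_k^+$. For $j>k$, those in $K_{k,j}$ satisfy
$$-j\gamma_j\le e<j\gamma_j .\tag{5.2}$$
So $\sigma_j$ is defined wherever we apply it.

**Remark:** The recursion unwinds to a single finite sum. Write $K_{k,k}=\sum_pE_{k,p}\,y_k^p$. Write the factor following $\sigma_j(K_{k,j-1})$ in (5.1) as $\sum_pE_{j,p}\,y_j^p$. Here the $E_{j,p}$ are free of $v$. Then
$$K_{k,n}=\sum_{p_k,\dots,p_n}v^{e_n}E_{k,p_k}\prod_{j>k}(-x_j)^{m_j}E_{j,p_j},$$
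where $e_k=p_k\gamma_k$, $m_j=\lfloor e_{j-1}/\gamma_j\rfloor$ and $e_j=e_{j-1}+(p_j-m_j)\gamma_j$.

For $j>r$ put
$$D_j=\prod_{i\le j}(z_i+y_j+y_j^{-1}).$$

**5.1. Lemma.** *Let $k=k(\lambda)$ and $k<j\le n$.*

*i) $C_{\lambda,k}=g_\lambda$ if $k=r$, and $C_{\lambda,k}=D_kg_\lambda$ if $k>r$.*

*ii) $C_{\lambda,j}(x_1,\dots,x_{j-1},-y_j)=C_{\lambda,j-1}$.*

*iii) $C_{\lambda,j}$ is bar-invariant, and $v^{j\gamma_j}C_{\lambda,j}\equiv0$.*

*Proof:* i) For $k=r$ this is the definition. For $k>r$ we have $K_{k,k}=x^{-(1^k)}D_k$, and $D_k$ is $B_k$-invariant.

ii) Note that $(1-x_j/x_i)(1-1/(x_ix_j))=(z_i-z_j)/x_i$, and that $\sigma_j$ commutes with $J_{j-1}$. Summing first over $B_{j-1}$ therefore gives
$$C_{\lambda,j}=\sum_{w\in B_j/B_{j-1}}w\Big(\sigma_j(C_{\lambda,j-1})\,\frac{1+y_j^{-1}/x_j}{1-x_j^{-2}}\prod_{i<j}\frac{z_i+y_j+y_j^{-1}}{z_i-z_j}\Big).$$
Put $x_j=-y_j$. No denominator vanishes. The terms with $w(x_j)=x_i^{\pm1}$, $i<j$, contain the factor $z_j+y_j+y_j^{-1}$ and vanish. The term with $w(x_j)=x_j^{-1}$ contains the factor $1+y_j^{-1}x_j$ and vanishes. The remaining term is $C_{\lambda,j-1}$.

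iii) By i) and induction, $C_{\lambda,j-1}$ is bar-invariant. The polynomial $F=C_{\lambda,j}$ is invariant under $x_j\mapsto x_j^{-1}$. So ii) implies that $F-\bar F$ vanishes at $x_j=-y_j$. Since $F-\bar F$ is a symmetric polynomial in $z_1,\dots,z_j$, we get $F-\bar F=SD_j$ with $S\in R_j$.

The extreme exponents of $v$ in $D_j$ are $\pm j\gamma_j$. By (5.2), all exponents in $F-\bar F$ lie between these two values. Hence $S$ is free of $v$. Then $F-\bar F$ is both invariant and anti-invariant under the bar, so it is zero. All exponents in $F$ are $<j\gamma_j$ by (5.2). By symmetry, they are all $>-j\gamma_j$. ∎

**5.2. Proposition.** *The element $\Psi(C_\lambda)$ is selfdual and lies in $N_\lambda+\sum_\mu\mathcal L_{++}N_\mu$.*

*Proof:* The polynomial $C_\lambda$ is $W_f$-invariant, and it is bar-invariant by Lemma 5.1. So $\Psi(C_\lambda)$ is selfdual.

By Corollary 4.2, it remains to check (4.1) for $f=C_\lambda$. Let $k=k(\lambda)$. For $j\ge k$ we have $C_\lambda|_j=C_{\lambda,j}$ by Lemma 5.1 ii). The case $j>k$ is then part iii). The case $j=k$ is part i), since $v^{k\gamma_k}D_k\equiv1$ for $k>r$. If $r\le j<k$, then $C_\lambda|_j=0$, because $D_k$ vanishes at $x_k=-y_k$. ∎

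## 6. Kazhdan–Lusztig elements

Our main theorem now follows.

**6.1. Theorem.** *Let $a>0$, $b>0$ and $a_0\ge0$. Then, for every partition $\lambda$ with at most $n$ parts,*
$$\underline H_{n_\lambda}=\Psi(C_\lambda),\qquad C_\lambda=J_n\big(x^\lambda K_{k(\lambda),n}\big).$$

*Proof:* The weights of $s_1,\dots,s_n$ are positive, so $N_\mu\in H_{n_\mu}+\mathcal H_{++}$ for all $\mu$. Apply Proposition 5.2. ∎

For $a_0\le a$ we have $r=n$ and $C_\lambda=g_\lambda$, which is Knop's result.

Only the case $a=0$ is left. Let $\varepsilon$ be the character of $W$ with $\varepsilon(s_n)=-1$ and $\varepsilon(s_i)=1$ for $i<n$. Put
$$G=\prod_{i=1}^n\big(x_i^{-1}+v^{-a_0}-x_i-v^{a_0}\big).$$

**6.2. Theorem.** *Let $a=0$, $b>0$ and $a_0>0$. Then*
$$\underline H_{n_\lambda}+\underline H_{n_\lambda s_n}=\begin{cases}\Psi(C_\lambda)&\text{if }\lambda_n=0,\\[2pt] \Psi\big(\tfrac12(D_n+G)\,\chi_{\lambda-(1^n)}\big)&\text{if }\lambda_n>0.\end{cases}$$
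*The element $\underline H_{n_\lambda}$ is the part of the right side supported on $\{w\mid\varepsilon(w)=\varepsilon(n_\lambda)\}$.*

*Proof:* Put $s=s_n$. The map $H_w\mapsto\varepsilon(w)H_w$ is an automorphism commuting with $d$. So $\varepsilon$ is constant on the support of each $\underline H_w$, and the last assertion follows from the first.

The elements of weight $L(n_\lambda)$ in the double coset of $n_\lambda$ are $n_\lambda$, $sn_\lambda$, $n_\lambda s$ and $sn_\lambda s$. If $\lambda_n=0$, then $s$ commutes with $n_\lambda$, and Proposition 5.2 finishes the proof.

Let $\lambda_n>0$. Then the four elements are distinct, and $C_\lambda=D_n\chi_{\lambda-(1^n)}$. By Proposition 5.2, $\Psi(C_\lambda)$ is selfdual and congruent to $(1+H_s)H_{n_\lambda}(1+H_s)$ modulo $\mathcal H_{++}$. It therefore suffices to prove that $\Psi(G\chi_{\lambda-(1^n)})$ is selfdual and congruent to $(1-H_s)H_{n_\lambda}(1+H_s)$.

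Put
$$\mathcal M^-=\{h\in\mathcal M\mid H_sh=-h,\ H_{s_i}h=v^{-b}h\text{ for }0<i<n\},$$
$$\theta^-=\sum_{w\in W_f}\varepsilon(w_0w)v^{L(w_0)-L(w)}H_w .$$
The space $\mathcal M^-$ is $d$-stable. Its elements are determined by their coefficients at the $H_{n_\mu}$. These coefficients vanish if $\mu_n=0$, since then $sn_\mu=n_\mu s$. If $\mu_n>0$, then $\varepsilon$ is trivial on $W_\mu$, and the first half of the proof of Lemma 3.1 gives
$$v^{L(w_0)}\theta^-H_{t_\mu}\theta=\pi_\mu N_\mu^- .$$
Here $N^-_\mu\in\mathcal M^-$ arises from $N_\mu$ by changes of sign, and it is congruent to $(1-H_s)H_{n_\mu}(1+H_s)$. These elements form a basis of $\mathcal M^-$. Among the $n_\mu$ with $\mu_n>0$, the element $n_{(1^n)}$ is the unique shortest one. Since $d$ is unitriangular with respect to length, $N^-_{(1^n)}$ is selfdual.

Next, write the operator by which $v^{L(w_0)}\theta^-$ acts on $R_n$ as $G\,\Theta'$. We have
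$$G=\prod_ic_1(x_i^{-1})(x_i^{-1}-x_i),\qquad (1+H_s)f=(1+s)\big(c_1(x_n)f\big),$$
the second by (3.1). Thus $G$ is invariant under $s_1,\dots,s_{n-1}$, and $c_1(x_n)G$ is anti-invariant under $s$. The relations $H_{s_i}\theta^-=v^{-b}\theta^-$ and $(1+H_s)\theta^-=0$ therefore give $w\Theta'=\Theta'$ for all $w\in W_f$. Comparing coefficients of $w_0$ as before, we get $\Theta'(f)=\sum_ww\big(fc/w_0(G)\big)$. Hence $N_\mu^-=\Psi(GQ_\mu)$, where
$$Q_\mu=\pi_\mu^{-1}J_n\Big(x^{\mu-(1^n)}\prod_{i<l}(1-qx_l/x_i)(1-q/(x_ix_l))\Big)\equiv\chi_{\mu-(1^n)}.$$

We claim that $Q_{(1^n)}=1$. For generic weights, Lemma 3.1 with $\lambda=0$ reads
$$\sum_ww(c)=\pi_{(1^n)}\prod_{i=0}^{n-1}(1+v^{2a}q^i).$$
This is an identity between polynomials in $v^{a+a_0}$, $v^{a-a_0}$ and $q$. Setting the first two equal to zero proves the claim.

It follows that $\Psi(G\chi_{\lambda-(1^n)})=\Phi(\chi_{\lambda-(1^n)})N^-_{(1^n)}$ is a selfdual element of $\mathcal M^-$. Write it as $\sum_\mu f_\mu N^-_\mu$, so that $\chi_{\lambda-(1^n)}=\sum_\mu f_\mu Q_\mu$. Comparing terms of lowest order, as in Corollary 4.2, gives $f_\lambda\equiv1$ and $f_\mu\equiv0$ for $\mu\ne\lambda$. ∎

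Together with Section 2, Theorems 6.1 and 6.2 give $\underline H_{n_\lambda}$ for all root data and all weight functions.

For the corollaries, assume $a>0$. Let $p_{\mu\lambda}$ be the coefficient of $H_{n_\mu}$ in $\underline H_{n_\lambda}$, and put $\rho=(n,\dots,1)$. Define $\mathcal P(\tau)\in\mathcal L$ by expanding geometric series:
$$\sum_\tau\mathcal P(\tau)x^{-\tau}=\prod_i\frac1{(1-v^{a+a_0}/x_i)(1+v^{a-a_0}/x_i)}\prod_{i<l}\frac1{(1-qx_l/x_i)(1-q/(x_ix_l))}.$$

**6.3. Corollary.** *Write $K_{k(\lambda),n}=\sum_\tau K_\tau x^\tau$. Then*
$$p_{\mu\lambda}=\sum_\tau K_\tau\sum_{w\in W_f}(-1)^{\ell(w)}\,\mathcal P\big(w(\lambda+\tau+\rho)-\mu-\rho\big).$$
*At $v=1$ this is the coefficient of $x^\mu$ in $C_\lambda$.*

*Proof:* The right side is the coefficient of $x^\mu$ in the series $C_\lambda/c$, and $c=1$ at $v=1$. By Theorem 6.1, $C_\lambda=\sum_\nu p_{\nu\lambda}P_\nu$. So we must show that the coefficient $m_{\nu\mu}$ of $x^\mu$ in $\pi_\nu P_\nu/c$ is $\pi_\nu$ for $\mu=\nu$ and zero for other partitions $\mu$. The argument is classical ([Kat]; see [CZ] for two parameters).

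Regard $v^{a\pm a_0}$ and $q$ as indeterminates; $m_{\nu\mu}$ is a polynomial in them. By Lemma 3.1,
$$\pi_\nu P_\nu/c=\sum_wx^{w\nu}\prod_{\alpha>0,\ w^{-1}\alpha<0}c_{-\alpha}/c_\alpha .$$
Each $c_{-\alpha}/c_\alpha$ is a power series in $x^{-\alpha^\vee}$ with constant term $v^{2L_\alpha}$. Hence $m_{\nu\nu}=\pi_\nu$, and $m_{\nu\mu}=0$ unless $\nu-\mu$ is a sum of positive coroots.

Now expand in the three indeterminates and average over $W_f$. This shows that $|W_f|\,m_{\nu\mu}$ is the constant term of $\pi_\nu\pi_\mu P_\nu P_\mu/\prod_{\alpha\in\Delta_f}c_\alpha$. So $m_{\nu\mu}=m_{\mu\nu}$, and the claim follows. ∎

Let $*$ be the product on $\mathcal H^{\rm sph}$ for which $\Psi$ is multiplicative.

**6.4. Corollary.** *Write $\underline H_{n_\lambda}*\underline H_{n_\mu}=\sum_\nu h_{\lambda\mu}^\nu\underline H_{n_\nu}$. Then $h^\nu_{\lambda\mu}=0$ unless $k(\nu)\ge\max(k(\lambda),k(\mu))$. If all three levels equal $k$, then $h^\nu_{\lambda\mu}$ is the coefficient of $g_\nu$ in $g_\lambda g_\mu$ for $k=r$, and in $D_kg_\lambda g_\mu$ for $k>r$.*

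*Proof:* The map $f\mapsto f|_j$ is a ring homomorphism. It kills the $C_\nu$ of level $>j$ and sends those of level $j$ to the independent elements of Lemma 5.1 i). Apply it first with $j$ the lowest level occurring in the product, and then with $j=k$. ∎

Just beyond Knop's range, the role of the dual group is played by $\mathfrak{osp}(2|2n)$, whose even part is $\mathfrak{so}_2\oplus\mathfrak{sp}_{2n}$. Write its weights as $\Lambda=(\Lambda_0|\Lambda_1,\dots,\Lambda_n)$, with $e^\Lambda=y^{\Lambda_0}x_1^{\Lambda_1}\cdots x_n^{\Lambda_n}$ and bilinear form $\Lambda_0\Lambda_0'-\sum_{i>0}\Lambda_i\Lambda_i'$. The positive odd roots $\beta$ are given by $e^\beta=yx_i^{\pm1}$.

Let $\Lambda_1\ge\dots\ge\Lambda_n\ge0$ be integers. By Kac [Kac] in the typical case and Van der Jeugt [VdJ, Theorem 5.6] in the atypical case, the irreducible module with highest weight $\Lambda$ has the character
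$$J_n\Big(e^\Lambda\prod_\beta(1+e^{-\beta})\Big).\tag{6.1}$$
The product runs over the positive odd roots not orthogonal to $\Lambda+(-n|\rho)$.

**6.5. Corollary.** *Let $0<a_0-a<2b$ and $l=l(\lambda)$. Then $\Psi^{-1}(\underline H_{n_\lambda})$ is the character, at $y=v^{a_0-a}$, of the irreducible $\mathfrak{osp}(2|2n)$-module with highest weight*
$$(l\,|\,\lambda_1-1,\dots,\lambda_l-1,0,\dots,0).$$
*In particular, $p_{\mu\lambda}$ at $v=1$ is the multiplicity of the $\mathfrak{sp}_{2n}$-weight $\mu$ in this module.*

*Proof:* Put $u_p(x)=(x^{p+1}-x^{-p-1})/(x-x^{-1})$. For $p\ge0$ this is a monic polynomial of degree $p$ in $z=x+x^{-1}$. For Laurent polynomials $f_i$ in one variable,
$$J_n\Big(\prod_if_i(x_i)\Big)=\det\big(\hat f_i(x_j)\big)\big/\det\big(u_{n-i}(x_j)\big),$$
where $\hat f_i$ arises from $x^{n-i}f_i$ by the linear map $x^p\mapsto u_p$.

Put $U_0=1$ and $U_p=(z+y+y^{-1})u_{p-1}$ for $p\ge1$. Under our hypothesis, $r=n-1$ and $K_{r,r}=1$. The definition of $K_{k,n}$ then shows that the rows $\hat f_i$ for $C_\lambda$ are $U_{\lambda_i+n-i}$.

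In (6.1), the first $l$ rows are also $U_{\lambda_i+n-i}$. If $l=n$, no odd root is omitted and we are done. If $l<n$, the omitted root has $e^\beta=y/x_{l+1}$. With $p=n-l-1$, the remaining rows are
$$u_p+y^{-1}u_{p-1},\quad y^{-1}U_p,\quad\dots,\quad y^{-1}U_1 .$$
The polynomials $U_1,\dots,U_p$ span the multiples of $z+y+y^{-1}$ of degree $\le p$. So the first of these rows may be replaced by its value at $x=-y$, which is $(-y)^p$. Moving it to the bottom and cancelling scalars leaves the rows $U_p,\dots,U_0$, as required. ∎

**Remarks:** 1. For $n\ge2$, the parameters of a thick building of type $\tilde C_n$ satisfy $a_0\le2b$, by Higman's inequality for generalized quadrangles. So Corollary 6.5 covers all special vertices of such buildings which fall outside Knop's theorem.

2. For larger $a_0$, the rounding in $\sigma_j$ is visible in the answer. Let $\Gamma=\mathbb R$, $n\ge2$ and $\gamma_{n-1}>0$. Take $\lambda_n=0$ and $\lambda_{n-1}$ large, and put $m=\lfloor(n-1)\gamma_{n-1}/\gamma_n\rfloor$.

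The exponents of $x_n$ in $K_{n-1,n}$ lie between $-m-2$ and $m$, and $J_n$ treats $x_n^{-2-e}$ like $-x_n^e$. So only characters $\chi_\nu$ with $\nu_n\le m$ occur in $C_\lambda$. The coefficients of $x_n^m$ and of $-x_n^{-m-2}$ are both $(-1)^mx^{-(2^{n-1})}$ times nonnegative combinations of characters of $Sp_{2n-2}$, and the first is nonzero. Hence $\nu_n=m$ does occur.

The set of characters in $C_\lambda$ therefore changes when $(a_0-a)/2b$ crosses $(n-1)/p$ with $0<p<n-1$. Every rational number greater than $1$ is such a wall in a suitable rank.

## References

[Bo] Bonnafé, C.: Semicontinuity properties of Kazhdan–Lusztig cells. *New Zealand J. Math.* **39** (2009), 171–192

[CZ] Corato-Zanarella, M.: Unequal-parameter Kostka–Foulkes polynomials of type $C_n$ at fundamental weights. arXiv:2609.39095

[GP] Guilhot, J.; Parkinson, J.: Balanced representations, the asymptotic Plancherel formula, and Lusztig's conjectures for $\tilde C_2$. *Algebr. Comb.* **2** (2019), 969–1031

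[Kac] Kac, V.: Representations of classical Lie superalgebras. In: Lecture Notes in Math. **676**, Berlin: Springer 1978, 597–626

[Kat] Kato, S.: Spherical functions and a $q$-analogue of Kostant's weight multiplicity formula. *Invent. Math.* **66** (1982), 461–468

[KL] Kazhdan, D.; Lusztig, G.: Representations of Coxeter groups and Hecke algebras. *Invent. Math.* **53** (1979), 165–184

[Kn] Knop, F.: On the Kazhdan–Lusztig basis of a spherical Hecke algebra. *Represent. Theory* **9** (2005), 417–425, arXiv:math/0403066

[Lu1] Lusztig, G.: Singularities, character formulas, and a $q$-analog of weight multiplicities. *Astérisque* **101–102** (1983), 208–229

[Lu2] Lusztig, G.: Hecke algebras with unequal parameters. (CRM Monograph Series **18**) Providence: Amer. Math. Soc. 2003

[Lu3] Lusztig, G.: On the Satake isomorphism. arXiv:2012.00569

[Mac] Macdonald, I.: Spherical functions on a group of $p$-adic type. Madras: Ramanujan Institute 1971

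[Op] Opdam, E.: On the spectral decomposition of affine Hecke algebras. *J. Inst. Math. Jussieu* **3** (2004), 531–648

[Pa] Parkinson, J.: Lusztig's asymptotic algebra and a cell factorisation for the second lowest two-sided cell in type $\tilde B_n$. arXiv:2610.25771

[VdJ] Van der Jeugt, J.: Character formulae for the Lie superalgebra $C(n)$. *Comm. Algebra* **19** (1991), 199–222

[Xie] Xie, X.: The based ring of the lowest generalized two-sided cell of an extended affine Weyl group. arXiv:1403.3213
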